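\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SE}{\mathbf{SE}}
\newcommand{\der}{\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{Wheeled robots and saucer formations with exceptional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

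\begin{abstract}
Three rods of length $\frac12\log 2$, joined by one hinge and each ending in a wheel, form a
mechanical system on the hyperbolic plane whose symmetry algebra is the split form of $\g_2$.
We prove that this tripod is the only three-link wheeled robot with $G_2$ symmetry on any
surface of constant curvature. We then turn to linkages that carry wheels in the Euclidean
plane, or flying saucers in Euclidean $d$-space. A semisimple Lie algebra is the full symmetry
algebra of such a linkage, moving freely, if and only if it contains $\se(d)$. There are free
planar robots with $3$, $14$, $15$, $26$ and $56$ wheels whose kinematics are flat parabolic
geometries of types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. Finally we determine all flat parabolic
geometries whose distributions are realized by linkages with a fixed frame. Among them is
Cartan's $F_4$ distribution in dimension $15$, realized by seven flying saucers.
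\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is a wheeled robot?}
A \emph{saucer} in $\R^d$, $d\ge2$, is a point $\vec r$ with a unit vector $\vec n$, moving
subject to the constraint
\begin{equation}\label{saucer}
\vec n\cdot\der\vec r=0 .
\end{equation}
For $d=3$ this is the flying saucer of Eastwood and Nurowski \cite{EN}. For $d=2$ it is a
\emph{wheel} which touches the ground at $\vec r$, has its axle along $\vec n$, and does not
skid. As usual, the angle through which the wheel has turned about its axle is ignored. A
\emph{robot} is a mechanism of jointed rigid parts which carries several wheels or saucers.

The velocities allowed by the constraints form a distribution $\D$ on the configuration space
of the robot. Our questions about $\D$ are local. We always work near a configuration at which
the configuration space is a manifold and the constraint forms are independent. The
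\emph{symmetry algebra} consists of the germs of vector fields preserving $\D$. A robot
\emph{realizes} a given distribution if the two are locally equivalent near some such
configuration. It has \emph{$G_2$ symmetry} if it realizes the flat $(2,3,5)$ distribution.

The paper \cite{EN} belongs to a programme of finding parabolic geometries, and above all the
exceptional ones, in mechanics; see also \cite{BM,AN,HN,AgN}. Nurowski asked whether a planar
snake robot, with three links and three wheels, can have $G_2$ symmetry \cite{Nur,Fre}.
Dole\v zal has recently answered this question in the negative \cite{Dol}. We show that a $G_2$
robot with three links does exist on the \emph{hyperbolic} plane, and that it is unique. We also
show that in the Euclidean plane \emph{all five} exceptional Lie algebras appear once more links
are allowed.

\subsection{Robots with three links}
Let $\Sigma_K$ be the complete simply connected surface of constant curvature $K$. The
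\emph{axle} of a wheel on $\Sigma_K$ is the geodesic through its point of contact,
perpendicular to its direction of rolling. A \emph{three-link robot} consists of rigid bodies
$0,1,2$ on $\Sigma_K$, with body $i=1,2$ hinged to body $0$ at a point $h_i$. Each body carries
one wheel, fixed to it at an arbitrary point and at an arbitrary angle.

\begin{theorem}\label{A}
A three-link robot on $\Sigma_K$ has $G_2$ symmetry if and only if $K<0$, the two hinges
coincide, and all three axles lie at the same distance $\ell$ from the hinge, where
$$\coth\big(\ell\sqrt{-K}\big)=3,\qquad\text{that is,}\qquad \ell=\frac{\log 2}{2\sqrt{-K}}.$$
\end{theorem}

The case $K=0$ includes the negative answer for Nurowski's snakes. The proof does not compute
the curvature of the general robot. It rests on an obstruction to flatness,
Proposition~\ref{obstruction}, which is read off at the \emph{complex} configurations where
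$\D$ fails to be $(2,3,5)$.

\subsection{Robots made of rods}
A \emph{linkage} in $\R^d$ is a finite set of joints, some pairs of which are connected by rods of
fixed length, and some of which are attached to a rigid frame. Its positions relative to the
frame form the \emph{shape space} $S$. We make it into a \emph{robot in $\R^d$} by imposing
\eqref{saucer} on some of its unit rods $(\vec r,\vec r+\vec n)$. The robot is \emph{free} if the
frame moves too, and then the configuration space is $\SE(d)\times S$. It is \emph{anchored} if
the frame is fixed, and then the configuration space is $S$.

\begin{theorem}\label{B}
\mbox{}
\begin{enumerate}
\item Let $\g$ be the Lie algebra of a real linear algebraic group, for instance a semisimple
one, and assume $\g\not\cong\se(d)$. There is a free robot in $\R^d$ with bracket generating
distribution and with symmetry algebra $\g$ if and only if $\g$ has a subalgebra isomorphic to
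$\se(d)$.
\item The split forms of $\g_2$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$,
$\mathfrak e_8$ are the symmetry algebras of free robots in $\R^2$ with $3$, $14$, $15$, $26$,
$56$ wheels respectively. Each of these robots realizes the distribution of a flat parabolic
geometry. The last four distributions are also realized by free formations of $14$, $15$, $26$,
$56$ flying saucers in $\R^3$.
\end{enumerate}
\end{theorem}

Not every flat parabolic geometry comes from a robot in a given $\R^d$. Let
$\g=\g_{(-k)}\oplus\dots\oplus\g_{(k)}$ be a real semisimple graded Lie algebra whose negative
part $\g_-$ is generated by $\g_{(-1)}$. Let $\D$ be the distribution defined by $\g_{(-1)}$ on
the flat model $G/P$. Through the Killing form, each $\lambda\in\g_{(2)}$ defines a $2$-form
$\Omega_\lambda(x,y)=\langle\lambda,[x,y]\rangle$ on $\g_{(-1)}$.

\begin{theorem}\label{C}
The distribution $\D$ on $G/P$ is realized by an anchored robot in $\R^d$ if and only if
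$\g_{(2)}$ is spanned by elements $\lambda$ with $\operatorname{rank}\Omega_\lambda\le 2d-2$.
\end{theorem}

\subsection{What is taken from elsewhere}
We use four known results.
\begin{enumerate}
\item[(F1)] (Cartan \cite{Car}.) A real or holomorphic $(2,3,5)$ distribution has a quartic
invariant, which is analytic if the distribution is. It vanishes identically if and only if the
distribution is \emph{flat}. This means that it is locally spanned by vector fields $X,Y$ for
which $[X,[X,Y]]$ and $[Y,[X,Y]]$ commute with $X$ and $Y$. The symmetry algebra of a flat real
$(2,3,5)$ distribution is the split form of $\g_2$.
\item[(F2)] (\cite{Zel,Agr,BM,AN}.) Two surfaces of constant curvatures $K_1\ne K_2$, rolling
without slipping or twisting, define a $(2,3,5)$ distribution. It is flat if and only if
$K_1=9K_2$ or $K_2=9K_1$.
\item[(F3)] (Yamaguchi \cite{Yam}.) If $\g$ is an exceptional simple Lie algebra, and the grading
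is neither of depth one nor a contact grading, then the symmetry algebra of $\D$ on $G/P$
is~$\g$.
\item[(F4)] (Kempe's theorem, in the form due to Kapovich and Millson \cite{KM} and King
\cite[Theorems 1.1 and 1.6]{King}.) For each compact real algebraic set $Q\subset(\R^d)^k$ there
is a linkage whose shape space is analytically isomorphic to the product of $Q$ and a nonempty
finite set. The projection to $Q$ is given by the positions of $k$ of the joints.
\end{enumerate}

\section{The tripod - a flat $(2,3,5)$ distribution}

\subsection{The equation of a wheel}
Let $\sn$ be the solution of $f''+Kf=0$ with $\sn 0=0$, $\sn'0=1$, and let $\cn=\sn'$, so that
$\cn^2+K\sn^2=1$. The velocity of a rigid body on $\Sigma_K$ is a Killing field. It is determined
by its value $v$ and its angular velocity $s$ at any point $h$. Along the geodesic leaving $h$ in a
unit direction $e$ it is a Jacobi field. Hence its tangential component is constant, and its normal
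component at distance $t$ is $\cn t\,\langle v,e^\perp\rangle+s\sn t$.

The first fact shows that a wheel can be slid along its axle without changing the constraint. Now
let the axle be at distance $\ell$ from $h$, and let $e$ be the direction of the shortest
perpendicular from $h$ to it. By the second fact the constraint reads
\begin{equation}\label{wheel}
\cn\ell\,\langle v,e^\perp\rangle+s\sn\ell=0 .
\end{equation}
For $\ell>0$ this becomes
\begin{equation}\label{bicycle}
s=-\kappa\,\langle v,e^\perp\rangle,\qquad \kappa=\frac{\cn\ell}{\sn\ell}\ge0,\qquad
\kappa^2+K=\frac1{\sn^2\ell}>0 ,
\end{equation}
the bicycle equation on $\Sigma_K$ \cite{HPZ}. The value $\kappa=0$ occurs only on the sphere,
when $h$ is a pole of the axle.

\subsection{The tripod rolls a hyperbolic plane}
A \emph{tripod} is a three-link robot with a single hinge $h$ and with all three axles at the same
distance $\ell>0$ from it. One may think of three rods of length $\ell$, each ending in a wheel
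aligned with the rod. A configuration is a point $h$ with three unit vectors
$e_0,e_1,e_2\in T_h\Sigma_K$. Each $e_j$ turns, relative to parallel transport, at the rate
\eqref{bicycle} with $v=\dot h$.

For $K=0$ the bicycle equation is known to describe the rolling of a hyperbolic plane
\cite{Foo,BLPT}, and the same reasoning applies to every $K$. Let $\kappa>0$ and let $H$ be the
hyperbolic plane of curvature $-\kappa^2$. Consider the unit vector $e(\hat h,p)$ pointing from a
moving point $\hat h\in H$ to a fixed ideal point $p$. The normal component of the corresponding
Jacobi field is a multiple of $e^{-\kappa t}$, so this vector also obeys \eqref{bicycle}.

Fix three distinct ideal points $p_0,p_1,p_2$. A configuration of $H$ rolling on $\Sigma_K$ is an
orientation preserving isometry $I:T_{\hat h}H\to T_h\Sigma_K$. Assign to it the tripod
$e_j=I\,e(\hat h,p_j)$. The group $\mathbf{PSL}(2,\R)$ acts simply transitively both on the oriented
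orthonormal frames of $H$ and on the triples of distinct ideal points with a given cyclic order.
So this assignment is a diffeomorphism onto the set of tripods whose legs are distinct and have
that cyclic order. In a rolling motion $I$ is parallel and maps the velocity of $\hat h$ to that of
$h$. Thus rolling motions go to admissible motions of the tripod. Both distributions have rank two,
so they correspond.

By (F2), flatness means that $-\kappa^2=9K$ or $K=-9\kappa^2$. The second alternative contradicts
$\kappa^2+K>0$. This proves the following, and with it the `if' part of Theorem~\ref{A}.

\begin{proposition}\label{tripod}
Where its legs are distinct, a tripod with $\kappa>0$ has the distribution of two rolling surfaces
of curvatures $K$ and $-\kappa^2$. It is flat if and only if $K<0$ and
$\coth(\ell\sqrt{-K})=3$.
\end{proposition}

\begin{remark}
The $G_2$ joystick of \cite{EN} converts curves tangent to the flat $(2,3,5)$ distribution into
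$G_2$ man{\oe}uvres of a saucer. Its two balls can therefore be replaced by the hyperbolic tripod,
which the pilot operates by dragging the hinge.
\end{remark}

\section{An obstruction to $G_2$ symmetry}

Let $\D=\Span(X,Y)$ be a holomorphic rank two distribution on a connected complex $5$-manifold $M$.
Put $Z=[X,Y]$, and assume that $\D^2=\Span(X,Y,Z)$ has rank three everywhere. The bundle map
$$L:\D\to TM/\D^2,\qquad L(U)=[U,Z]\bmod\D^2,$$
is defined by $\D$ up to a nonvanishing factor. The distribution is $(2,3,5)$ exactly off the set
$\Delta=\{\det L=0\}$.

\begin{proposition}\label{obstruction}
Suppose that $\Delta\neq M$ and that $\D$ is flat on $M\setminus\Delta$. If $L$ has rank one at
$x$, then there is an immersed holomorphic curve through $x$ which stays in $\Delta$ and whose
velocity everywhere spans $\ker L$.
\end{proposition}

The proof uses the Jacobi curves of Agrachev and Zelenko, see \cite{Zel}. In the flat model these
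are the twisted cubics of the $G_2$ man{\oe}uvre in \cite{EN}. We show that on crossing $\Delta$ a
Jacobi curve would acquire a singularity which no parametrization of a twisted cubic can have.

\begin{proof}
Choose the frame $X,Y$ and $1$-forms $\theta^1,\theta^2$ spanning the annihilator of $\D^2$ so
that $\theta^1([Y,Z])\ne0$ at $x$. On $M\times\C$, with fibre coordinate $\xi$, put
$$\theta=\theta^1+\xi\theta^2,\qquad V=\partial_\xi,\qquad a=\theta([X,Z]),\qquad
b=\theta([Y,Z]).$$
We work near $(x,0)$, where $b\ne0$. Choose $W$ tangent to $M$ with $\theta(W)=0$ and
$\theta^2(W)=1$. Then $\mathcal H=\ker\theta$ is spanned by $V,X,Y,Z,W$, and
$$\der\theta(V,W)=1,\quad \der\theta(X,Z)=-a,\quad \der\theta(Y,Z)=-b,\quad
\der\theta(X,Y)=0,\quad \der\theta(V,\D^2)=0 .$$
Hence the kernel of $\der\theta|_{\mathcal H}$ is a line, spanned by
$$C=X-\frac ab\,Y+cV,$$
where $c$ is determined by $\der\theta(C,W)=0$. The flow of $C$ preserves $\mathcal H$. We have
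\begin{equation}\label{flag}
[C,V]\equiv\delta\,Y\bmod V,\qquad [C,Y]\equiv Z\bmod V,Y,\qquad
\text{where }\ \delta=\partial_\xi(a/b).
\end{equation}
The function $b^2\delta$ equals $\det L$ up to sign, so $\delta$ vanishes exactly over $\Delta$.

Follow the integral curve of $C$ from $(x,0)$ for time $t$ in a small disc, and pull $V$ back by the
flow. This gives a nonzero vector $J(t)$ in the $4$-dimensional space $(\mathcal H/C)_{(x,0)}$. By
\eqref{flag}, $J\wedge J'$ and $J\wedge J'\wedge J''$ are the pullbacks of
\begin{equation}\label{wronski}
\delta\;V\wedge Y\qquad\text{and}\qquad\delta^2\;V\wedge Y\wedge Z .
\end{equation}
Our $M\times\C$ is a chart on the projectivized annihilator of $\D^2$, on which $\mathcal H$ and the
lines spanned by $V$ and $C$ are canonical. So the unparametrized curve $[J(t)]\subset\PP^3$ is, up
to a projective transformation, an invariant of $\D$ and of the integral curve.

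For a flat distribution take $X,Y$ as in (F1), and take $\theta^1,\theta^2$ dual to $[Y,Z]$,
$[X,Z]$. After exchanging $X$ and $Y$ if necessary, this chart contains any given covector. Then
$C=X-\xi Y$, and $\operatorname{ad}C$ acts by
$$V\mapsto Y\mapsto Z\mapsto[X,Z]-\xi[Y,Z]\mapsto0 .$$
Thus $[J(t)]$ lies on a twisted cubic.

Suppose now that $\delta$ does not vanish identically along our integral curve. Then some arc of
$[J(t)]$ lies on a twisted cubic, and by analytic continuation so does the whole curve. Near $t=0$,
in a suitable basis, we can therefore write $J=g\cdot(1,\tau,\tau^2,\tau^3)$ with $g,\tau$
holomorphic and $g(0)\ne0$. The orders of vanishing of $J\wedge J'$ and $J\wedge J'\wedge J''$ at
$t=0$ are $\ord\tau'$ and $3\ord\tau'$. Comparison with \eqref{wronski} gives
$2\ord\delta=3\ord\delta$. This is impossible, because $\delta(0)=0$.

Hence $\delta\equiv0$ along the integral curve, and its projection to $M$ stays in $\Delta$. There
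$L$ has rank one, since $b\ne0$. The velocity $X-(a/b)Y$ spans the kernel of $\theta\circ L$, which
is $\ker L$.
\end{proof}

\section{Three-link robots - the classification}

In this section we assume that a three-link robot has $G_2$ symmetry, and prove the `only if' part
of Theorem~\ref{A}. For $i=1,2$, let $\ell_i$ be the distance from $h_i$ to the axle of body $i$,
and let $m_i$ be the distance from $h_i$ to the axle of body $0$.

\subsection{The velocity distribution}
The configuration space is $G_K\times S^1\times S^1$. Here $G_K$ is the group of orientation
preserving isometries of $\Sigma_K$, and it records the position of body $0$. The angles
$\varphi_1,\varphi_2$ give the positions of the other bodies relative to it. The wheel of body $0$
confines its velocity, seen in its own frame, to a plane $\Pi$ in the Lie algebra of $G_K$.

First, $\ell_1,\ell_2>0$. Indeed, if $\ell_1=0$, then $\partial_{\varphi_1}\in\D$ by \eqref{wheel}.
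If also $\ell_2=0$, then $\D$ is integrable. If $\ell_2>0$, wheels $0$ and $2$ define a rank three
distribution $\mathcal E\supset\D$ preserved by $\partial_{\varphi_1}$. Then
$\D^2\subset\mathcal E$, and $\D^2=\mathcal E$ would give $[\partial_{\varphi_1},\D^2]\subset\D^2$.
In no case is $\D$ a $(2,3,5)$ distribution.

Let $\kappa_i=\cn\ell_i/\sn\ell_i$. Drop a shortest perpendicular from $h_i$ to the axle of body
$0$, with foot $f_i$. Let $T_i$ be the unit translation along this perpendicular, directed from
$f_i$ to $h_i$ if $m_i>0$. Let $R_i$ be the unit rotation about $f_i$. These form a basis of $\Pi$,
and we write
$$u=t_i(u)\,T_i+r_i(u)\,R_i,\qquad u\in\Pi .$$
At $h_i$ the Killing field $u$ has value $(t_i,r_i\sn m_i)$ and angular velocity $r_i\cn m_i$. The
angular velocity of body $i$ at $h_i$ is greater by $\dot\varphi_i$. Measure $\varphi_i$ from the
direction of $T_i$. Then \eqref{bicycle} says that $\D$ is spanned by the vector fields
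$$X_u=u+\rho_1(u)+\rho_2(u),\qquad u\in\Pi,$$
where $u$ is left invariant on $G_K$ and
\begin{equation}\label{rho}
\rho_i(u)=\Big(\kappa_i\,t_i(u)\sin\varphi_i-r_i(u)\,\big(\cn m_i+\kappa_i\sn m_i\cos\varphi_i\big)
\Big)\partial_{\varphi_i}.
\end{equation}

We complexify, replacing $G_K$ by a connected complex group and each circle by $\C\PP^1$ with
coordinate $\zeta_i=e^{\sqrt{-1}\varphi_i}$. The fields \eqref{rho} are holomorphic on $\C\PP^1$. If
$\kappa_i\neq0$, then $\rho_i$ is injective and $\rho_i(T_i)$ vanishes only at $\varphi_i=0,\pi$. So
the fields $\rho_i(u)$ have a common zero if and only if $m_i=\ell_i$, and this zero is
$\varphi_i=\pi$. In that case the coordinate $x_i=-\tan(\varphi_i/2)/\cn\ell_i$ gives
\begin{equation}\label{affine}
\rho_i(u)=\big(\kappa_i\,t_i(u)\,x_i+r_i(u)\big)\,\partial_{x_i}.
\end{equation}
In particular, the distribution of a tripod with $\kappa>0$ is spanned by
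\begin{equation}\label{normal}
T+\kappa\,(x_1\partial_{x_1}+x_2\partial_{x_2}),\qquad R+\partial_{x_1}+\partial_{x_2}.
\end{equation}

\subsection{Where the distribution degenerates}
The Lie algebra of $G_K$, and that of the fields
$(\alpha+\beta\cos\varphi+\gamma\sin\varphi)\partial_\varphi$, both satisfy
$$[x,[x,y]]=q(x,y)\,x-q(x,x)\,y .$$
In the first $q=s^2+K|v|^2$, and in the second $q=\alpha^2-\beta^2-\gamma^2$. Through the inclusion
and the maps $\rho_i$ we obtain three quadratic forms on $\Pi$:
$$q_0=Kt_i^2+r_i^2,\qquad
q_i=-\kappa_i^2t_i^2+\Big(1-\frac{\sn^2m_i}{\sn^2\ell_i}\Big)r_i^2\qquad(i=1,2).$$
Their differences
\begin{equation}\label{a}
a_i=q_i-q_0=-\frac{t_i^2+r_i^2\sn^2m_i}{\sn^2\ell_i}
\end{equation}
are \emph{definite} whenever $m_i>0$.

Fix a basis $u_1,u_2$ of $\Pi$ and the area form with $u_1\wedge u_2=1$. Define endomorphisms $J_j$
and $A_i=J_i-J_0$ of $\Pi$ by
$$J_ju\wedge w=q_j(u,w),\qquad A_iu\wedge w=a_i(u,w).$$
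Put $Z=[X_{u_1},X_{u_2}]$. Since $[u_1,u_2]\notin\Pi$, the distribution $\D^2$ has rank three
everywhere and is complementary to the tangent spaces of $\C\PP^1\times\C\PP^1$. The double bracket
identity gives
$$[X_u,Z]=J_0u+\rho_1(J_1u)+\rho_2(J_2u)=X_{J_0u}+\rho_1(A_1u)+\rho_2(A_2u).$$
Therefore, at a point $(g,\zeta_1,\zeta_2)$,
\begin{equation}\label{L}
L(X_u)=\big(\,\rho_1(A_1u)(\zeta_1),\ \rho_2(A_2u)(\zeta_2)\,\big).
\end{equation}
Cartan's quartic is holomorphic on the connected complement of $\Delta$, and it vanishes on an open
set of real configurations. Hence it vanishes identically, and Proposition~\ref{obstruction} applies.

\subsection{A hinge on the middle axle}
We claim that \emph{$\kappa_i\ne0$ implies $m_i>0$}. Suppose that $\kappa_1\ne0$ and $m_1=0$. By
\eqref{a}, $A_1u$ is a nonzero constant multiple of $t_1(u)R_1$. By \eqref{rho},
$$\rho_1(R_1)=-\sqrt{-1}\,\zeta_1\partial_{\zeta_1},\qquad
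\rho_1(T_1)=\tfrac12\kappa_1(\zeta_1^2-1)\,\partial_{\zeta_1}.$$
Since $L$ is injective somewhere, there is a $\zeta_2$ with $\rho_2(A_2R_1)(\zeta_2)\ne0$. Near
$(g,0,\zeta_2)$ we then have $\Delta=\{\zeta_1=0\}$. At this point $L$ has rank one, and its kernel
is spanned by some $X_u$ with $t_1(u)\ne0$. Such a vector is transverse to $\{\zeta_1=0\}$, contrary
to Proposition~\ref{obstruction}.

\subsection{A hinge at the pole of an outer axle}
We claim that \emph{$\kappa_1$ and $\kappa_2$ are both nonzero}. Suppose that $\kappa_1=0$. Then
$K>0$ and $\rho_1(u)=-\cn m_1\,r_1(u)\,\partial_{\varphi_1}$. Here $\cn m_1\ne0$, because $L$ is
injective somewhere. By \eqref{a}, $r_1(A_1u)$ is a nonzero multiple of $t_1(u)$. So for
$\zeta_1\ne0,\infty$ the kernel of the first component of \eqref{L} is spanned by $R_1$.

If also $\kappa_2=0$, the kernel of the second component is spanned by $R_2$. Thus $R_1,R_2$ are
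independent, and so are the linear forms $r_i=q_0(R_i,\cdot)$. Take $u_1,u_2$ to be
$q_0$-orthonormal. After a linear change of the angles, $\D$ is spanned by $u_1+\partial_x$ and
$u_2+\partial_y$ on $\mathbf{SO}(3)\times\R^2$. This is a ball rolling on a plane, which is not flat
by (F2).

If $\kappa_2\ne0$, then $m_2>0$, and $R_1,A_2R_1$ is a basis of $\Pi$ because $a_2$ is definite. Let
$\zeta$ be any zero of $\rho_2(A_2R_1)$. Near $(g,1,\zeta)$ we have $\Delta=\{\zeta_2=\zeta\}$, and
at this point $\ker L$ is spanned by $X_{R_1}$. By Proposition~\ref{obstruction}, $\rho_2(R_1)$
vanishes at $\zeta$ too. So every zero of $\rho_2(A_2R_1)$ is a common zero of $\rho_2(\Pi)$. It
follows that $m_2=\ell_2$ and, by \eqref{affine}, that $t_2(A_2R_1)=0$. The latter says that
$a_2(R_1,R_2)=0$, so $R_1$ is a multiple of $T_2$. Then $r_1=q_0(R_1,\cdot)$ is a multiple of $t_2$,
and
$$\rho_1(u)=c\,t_2(u)\,\partial_{\varphi_1},\qquad c\ne0.$$
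In the coordinates $x_1=x_2+\exp(\kappa_2\varphi_1/c)$ and $x_2$, the distribution takes the form
\eqref{normal}. It is that of a tripod on the sphere, which is not flat by
Proposition~\ref{tripod}.

\subsection{The remaining robots}
We now know that $\kappa_i>0$ and $m_i>0$ for $i=1,2$. In particular $A_1$ and $A_2$ are invertible.

Take a generic $u\in\Pi\otimes\C$. Call a zero of $\rho_i(A_iu)$ \emph{moving} if it is not a common
zero of $\rho_i(\Pi)$, and let $\mu_i$ be the derivative of the vector field at such a zero. If
$m_i\ne\ell_i$, there are two moving zeros, with $\mu_i=\pm\sqrt{-q_i(A_iu)}\neq0$. If $m_i=\ell_i$,
there is one, and $\mu_i=\kappa_it_i(A_iu)$ by \eqref{affine}.

Choose any moving zeros $\zeta_1$ and $\zeta_2$. At $(g,\zeta_1,\zeta_2)$ the map $L$ has rank one,
with kernel spanned by $X_u$. Proposition~\ref{obstruction} gives a curve through this point along
which
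$$\dot\zeta_i=\rho_i(u)(\zeta_i),\qquad \rho_i(A_iu)(\zeta_i)=0\qquad(i=1,2),$$
where $u$ now varies, starting from the chosen value. Differentiating the second equation at the
initial point, we get
$$\rho_i(A_i\dot u)(\zeta_i)+\mu_i\,\rho_i(u)(\zeta_i)=0 .$$
The linear form $w\mapsto\rho_i(w)(\zeta_i)$ is nonzero and kills $A_iu$, so it is a nonzero multiple
of $A_iu\wedge w$. Hence $\det A_i\;u\wedge\dot u+\mu_ia_i(u)=0$. The number $u\wedge\dot u$ is the
same for both values of $i$, and so
\begin{equation}\label{key}
\frac{\mu_1\,a_1(u)}{\det A_1}=\frac{\mu_2\,a_2(u)}{\det A_2}.
\end{equation}

If $m_1\ne\ell_1$, we could change the sign of $\mu_1$ while keeping $\mu_2$, which contradicts
\eqref{key}. So $m_1=\ell_1$, and likewise $m_2=\ell_2$. Now \eqref{key} is an identity between
nonzero real cubic forms in $u$. The definite forms $a_i$ are irreducible over $\R$, so $a_2=ca_1$
and $A_2=cA_1$ for some constant $c\neq0$. This constant cancels from \eqref{key}, leaving
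\begin{equation}\label{same}
\kappa_1t_1=\kappa_2t_2 .
\end{equation}
Write $r_2=\lambda r_1+\nu t_1$, where $\lambda\ne0$. Replacing the coordinate $x_2$ by
$(x_2+\nu/\kappa_1)/\lambda$ brings $\D$ to the form \eqref{normal} with $\kappa=\kappa_1$. By
Proposition~\ref{tripod}, $K<0$ and $\coth(\ell_1\sqrt{-K})=3$.

Finally, \eqref{same} shows that $R_1$ and $R_2$ are proportional. A rotation of the hyperbolic plane
has only one centre, so $f_1=f_2$ and $T_2=\pm T_1$. Since $\kappa_i>0$, \eqref{same} gives
$T_1=T_2$ and $\kappa_1=\kappa_2$. Thus $\ell_1=\ell_2=m_1=m_2$ and $h_1=h_2$. This completes the
proof of Theorem~\ref{A}.\qed

\section{Free robots - all the exceptional algebras}

\subsection{From algebraic functions to rods}
Recall that a Nash map is one which is both analytic and semialgebraic. Let $S$ be a Nash manifold,
and suppose that the positions $(\vec r_j,\vec n_j)$ of finitely many saucers relative to a frame are
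given as Nash functions on $S$.

\begin{lemma}\label{rods}
Some nonempty open subset of $S$ is diffeomorphic to an open subset of the shape space of a linkage,
in such a way that each pair $(\vec r_j,\vec r_j+\vec n_j)$ is a rod.
\end{lemma}

\begin{proof}
Map $S$ to $(\R^d)^k$ by the points $\vec r_j$ and $\vec r_j+\vec n_j$, together with further points
recording local Nash coordinates. After shrinking $S$, this is an embedding. The Zariski closure
$Q_0$ of the image has the same dimension as $S$. So, after shrinking again, the image is open in the
nonsingular part of $Q_0$. For a point $x_0$ of the image and a unit vector $\vec e$, the set
$$Q=\{(x,t\vec e)\ :\ x\in Q_0,\ |x-x_0|^2+t^2=1\}\subset(\R^d)^{k+1}$$
is compact and algebraic. Near $(x_0,\vec e)$ it projects diffeomorphically to $Q_0$. Apply (F4) to
$Q$. The joints $\vec r_j$ and $\vec r_j+\vec n_j$ are always at distance one, so connecting them by
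a rod does not change the shape space.
\end{proof}

\subsection{A Euclidean $G_2$ robot with three wheels}\label{euclid}
Identify the plane with $\C$. Let the frame have position $r=r_1+ir_2$ and heading $e^{i\psi}$, and
let the shape be described by real numbers $s>0$ and $z$. Place three wheels as follows:
$$\begin{array}{c|ccc}
\text{point of contact}& r& r+is^3e^{i\psi}& r+(iz-s^2)e^{i\psi}\\ \hline
\text{direction of axle}& ie^{i\psi}& e^{i\psi}& ie^{i\psi}
\end{array}$$
If $e^{-i\psi}\der r=\alpha+i\beta$, the three constraint forms are
$$\beta,\qquad\alpha-s^3\der\psi,\qquad\beta+\der z-s^2\der\psi .$$
In terms of $w=w_1+iw_2=se^{i\psi}$ the constraints read $\der z=w_1\der w_2-w_2\der w_1$ and
$\der r=w\,\der z$. So $\D$ is spanned by
$$X=\partial_{w_1}-w_2U,\qquad Y=\partial_{w_2}+w_1U,\qquad
\text{where }\ U=\partial_z+w_1\partial_{r_1}+w_2\partial_{r_2}.$$
We compute
$$[X,Y]=2\partial_z+3w_1\partial_{r_1}+3w_2\partial_{r_2},\qquad [X,[X,Y]]=3\partial_{r_1},\qquad
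[Y,[X,Y]]=3\partial_{r_2}.$$
By (F1), $\D$ is the flat $(2,3,5)$ distribution, and by Lemma~\ref{rods} the robot can be built from
rods. This is the $\g_2$ case of Theorem~\ref{B}(2). Euclidean invariant realizations of this
distribution by surfaces rolling on a plane were found earlier in \cite{AN}.

\subsection{From a man{\oe}uvre to a robot}
The man{\oe}uvres of \cite{EN} require a velocity to lie in a cone. Such a rule becomes linear when
the direction of motion is made part of the configuration. The next proposition shows that the
resulting linear constraints can be enforced by saucers.

\begin{proposition}\label{cone}
Let a finite cover of $\SE(d)$ act on Nash manifolds $M$ and $N$ by Nash actions, and let
$\pi:M\to N$ be an equivariant Nash submersion. Let $\D$ be an invariant Nash distribution on $M$ of
the form $\D_m=\pi_*^{-1}(l_m)$, where $l_m\subset T_{\pi(m)}N$ is a line. Suppose that, for some $m$,
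the orbit of $\pi(m)$ has dimension $\dim\SE(d)$ and $l_m$ is not tangent to it. Then $\D$ is
realized by a free robot in $\R^d$ with $\dim N-1$ saucers.
\end{proposition}

\begin{proof}
Choose a Nash slice $S_0\subset N$ through $x=\pi(m)$, complementary to the orbit, and put
$S=\pi^{-1}(S_0)$. Locally $N=\SE(d)\times S_0$ and $M=\SE(d)\times S$. Each Nash map
$F:S_0\to\R^d$ defines an equivariant map $\vec r(g,y)=gF(y)$ from $N$ to $\R^d$. Its differential
at $x$ is
$$\der\vec r\,(u,\sigma)=u(F(x))+\der F(\sigma),\qquad u\in\se(d),\quad\sigma\in T_xS_0 ,$$
where $u$ is regarded as a vector field on $\R^d$.

Let $\xi=(u,\sigma)$ span $l_m$, so that $\sigma\ne0$, and let $\eta=(u',\sigma')$ be independent of
$\xi$. We can choose $F$ so that $\der\vec r(\xi)$ and $\der\vec r(\eta)$ are independent. If
$\sigma$ and $\sigma'$ are independent, this is clear. Otherwise we subtract a multiple of $\xi$ from
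$\eta$ to get $\sigma'=0$ and $u'\neq0$, choose $F(x)$ with $u'(F(x))\ne0$, and then choose
$\der F(\sigma)$.

Take a unit vector $\vec n$ orthogonal to $\der\vec r(\xi)$ but not to $\der\vec r(\eta)$. By
projecting and normalizing, extend it to a Nash function of $m'\in S$ near $m$ which is orthogonal to
$\der\vec r(l_{m'})$. Then extend it equivariantly to $M$. The form $\vec n\cdot\der\vec r$
annihilates $\D$, and at $m$ it does not annihilate the lifts of $\eta$. Since $\eta$ was arbitrary,
such forms span the annihilator of $\D_m$. Choose $\dim N-1$ of them which form a basis, shrink $S$
so that they stay independent, and apply Lemma~\ref{rods}.
\end{proof}

\subsection{Prescribing the symmetry algebra}
We prove Theorem~\ref{B}(1). The condition is necessary, because $\SE(d)$ acts freely on the
configuration space of a free robot and preserves $\D$.

Conversely, let $\g$ be the Lie algebra of a linear algebraic group $G$, and let
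$\se(d)\subsetneq\g$. We may assume that this subalgebra comes from an algebraic homomorphism of a
finite cover of $\SE(d)$ into $G$. Indeed, the translations lie in the commutator of $\se(d)$ with its
radical, so they are nilpotent matrices. For $d\ge3$ the rotations integrate to the compact group
$\mathbf{Spin}(d)$. For $d=2$, replace the generator of rotations by its elliptic part. The closure of
the resulting one-parameter group is a compact torus which rotates the plane of translations, and we
choose a circle in this torus which acts nontrivially on that plane.

Let $n=\dim\g\ge4$. In linear coordinates on $\g$, consider the smooth cubic
$$\Gamma=\{x_1^3+\dots+x_n^3=0\}\subset\PP(\g).$$
Put $N=G$ and $M=G\times\Gamma$, and let $l_{(g,\gamma)}$ be the left translate of the line $\gamma$
to $g$. Every open piece of $\Gamma$ is Zariski dense in $\Gamma$, and so spans $\g$. Hence
Proposition~\ref{cone} applies. For the same reason, repeated brackets with vertical vector fields
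show that $\D$ is bracket generating. It remains to show that the symmetry algebra of $\D$ at each
point is $\g$.

Let $\mathcal V=\ker\pi_*$, a hyperplane in $\D$ of rank $n-2\ge2$. The bracket
$\Lambda^2\D\to TM/\D$ vanishes on $\mathcal V$. It does not vanish on any pair formed by a vector of
$\D\setminus\mathcal V$ and a nonzero vector of $\mathcal V$. So $\mathcal V$ is the only hyperplane
in $\D$ on which it vanishes, and every symmetry preserves $\mathcal V$. A symmetry is therefore the
lift of a local vector field $\xi$ on $G$ whose flow, in the left trivialization, maps an open piece of
$\Gamma$ into $\Gamma$. The only linear vector fields tangent to the cone over $\Gamma$ are the scalar
ones. Hence $\mathcal L_\xi\omega=f\omega$ for some function $f$, where $\omega$ is the Maurer--Cartan
form. Applying $\mathcal L_\xi$ to $\der\omega+\frac12[\omega,\omega]=0$ gives
$$\der f(x)\,y-\der f(y)\,x+f\,[x,y]=0,\qquad x,y\in\g .$$
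In $\se(d)$ there are $x,y$ with $x,y,[x,y]$ independent, so $f=0$. Thus $\xi$ is right invariant.
Conversely, every right invariant field lifts to a symmetry.\qed

\subsection{Flat $F_4$, $E_6$, $E_7$ and $E_8$ robots}
We finish the proof of Theorem~\ref{B}(2). Let $\g$ be split, and choose a long simple root
$\alpha_i$ at an end of the Dynkin diagram, with neighbour $\alpha_j$, as in the table. The numbering
is Bourbaki's. Put $N=G/P_i$ and $M=G/P_{i,j}$, and let $\g_{(-1)}$ refer to the grading of $N$.
$$\begin{array}{c|cccc}
\g&\mathfrak f_4&\mathfrak e_6&\mathfrak e_7&\mathfrak e_8\\ \hline
(i,j)&(1,2)&(1,3)&(7,6)&(8,7)\\
\dim\g_{(-1)}&14&16&27&56\\
\dim N&15&16&27&57\\
\dim M&21&26&43&84
\end{array}$$
The only positive root that involves $\alpha_i$ but not $\alpha_j$ is $\alpha_i$. A positive root
$\gamma$ that does not involve $\alpha_i$ contains $\alpha_j$ with coefficient
$-\langle\gamma,\alpha_i^\vee\rangle\le1$. So the distribution $\D$ of the flat model $M$ is the
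preimage of a line under $TM\to TN$. Its symmetry algebra is $\g$ by (F3). The lines over a point of
$N$ span a space of dimension $\dim\g_{(-1)}>6$, so they cannot all be tangent to an orbit of
$\SE(2)$ or $\SE(3)$.

To apply Proposition~\ref{cone}, it is enough to find $\so(d)\subset\g_{(0)}$, generating a compact
group, and an abelian submodule $\mathfrak t\cong\R^d$ of $\g_{(-1)}$, such that some vector of
$\g_{(-1)}/\mathfrak t$ has zero stabilizer in $\so(d)$. Indeed, on the open cell $\exp\g_-\subset N$
the algebra $\mathfrak t$ acts freely by left translations. The projection of the cell onto
$\g_{(-1)}/\mathfrak t$ is invariant under these translations and equivariant under $\so(d)$. So
$\se(d)=\so(d)\ltimes\mathfrak t$ has zero stabilizer at some point.

For $d=2$, take $\so(2)$ in the $\mathfrak{sl}(2,\R)$ of $\alpha_j$. Under the latter, $\g_{(-1)}$
has $5$, $4$, $6$, $12$ two-dimensional summands respectively. Let $\mathfrak t$ be the one spanned
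by the root spaces of $-\alpha_i$ and $-\alpha_i-\alpha_j$. A nonzero vector in any other has zero
stabilizer.

For $d=3$ and $\g$ of type $E$, let $\alpha_k$ be the other neighbour of $\alpha_j$, and take
$\so(3)$ in the $\mathfrak{sl}(3,\R)$ of $\alpha_j,\alpha_k$. There are $4$, $6$, $12$
three-dimensional summands. Let $\mathfrak t$ be the one spanned by the root spaces of $-\alpha_i$,
$-\alpha_i-\alpha_j$ and $-\alpha_i-\alpha_j-\alpha_k$. A generic vector in the sum of two others has
zero stabilizer.

For $d=3$ and $\g=\mathfrak f_4$, take $\so(3)$ in the $\so(3,2)$ of $\alpha_2,\alpha_3$. Grading by
the coefficient of $\alpha_4$ gives $\g_{(-1)}=\R^{3,2}\oplus\R^4\oplus\R^{3,2}$. The first summand is
abelian, and we let $\mathfrak t$ be the $\R^3$ inside it. The second is the spin representation, in
which every nonzero vector has zero stabilizer in $\so(3)$.

In each case the number of wheels or saucers is $\dim N-1$.\qed

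\section{Anchored robots - flat parabolic geometries}

\subsection{The rank condition}
We prove Theorem~\ref{C}. Suppose first that a robot, anchored or free, realizes $\D$. Each
constraint form $\theta$ is a pullback of the contact form of $\R^d\times S^{d-1}$. So
$\der\theta|_\D$ has rank at most $2d-2$. At the origin of $G/P$ the annihilator of $\D$ is
$\g_{(2)}\oplus\dots\oplus\g_{(k)}$, and $\der\theta|_\D=-\Omega_\lambda$, where $\lambda$ is the
$\g_{(2)}$ component of $\theta$. The constraint forms span the annihilator, so these components
span $\g_{(2)}$.

Conversely, suppose that $\Omega_\lambda=\sum_{j=1}^{d-1}p_j\wedge y_j$, with linear functions
$p_j,y_j$ on $\g_{(-1)}$. In exponential coordinates $x=x_{(-1)}+x_{(-2)}+\cdots$ on the open cell,
the left invariant form with value $\lambda$ at the origin is
$$\theta_\lambda=\big\langle\lambda,\ \der x_{(-2)}-\tfrac12[x_{(-1)},\der x_{(-1)}]\big\rangle
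=\der z-\sum_jp_j\,\der y_j,\qquad z=\langle\lambda,x_{(-2)}\rangle+\tfrac12\sum_jp_jy_j .$$
It annihilates $\D$. Up to a positive factor it is the constraint of the saucer
$$\vec r=(y_1,\dots,y_{d-1},z),\qquad \vec n=\frac{(-p_1,\dots,-p_{d-1},1)}{\sqrt{1+|p|^2}} .$$
Elements of $P$ act near the origin by rational maps preserving $\D$. So the pullbacks of
$\theta_\lambda$ by these maps are also constraints of saucers with Nash positions, and they
annihilate $\D$. As $\lambda$ varies, their values at the origin span a $P$-submodule of
$\g_{(2)}\oplus\dots\oplus\g_{(k)}$ which contains $\g_{(2)}$. This submodule is everything, since
$[\g_{(1)},\g_{(j)}]=\g_{(j+1)}$. Choose a basis among these forms and apply Lemma~\ref{rods}.\qed

\subsection{Seven saucers and $F_4$}
For a Borel subgroup of a split group, $\g_{(2)}$ is spanned by the root vectors of the sums of two
adjacent simple roots, and each of these has rank two. For a contact grading, $\g_{(2)}$ is a line and
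$\Omega_\lambda$ is nondegenerate.

For split $\mathfrak f_4$ graded by $\alpha_4$, the spaces $\g_{(1)}$ and $\g_{(2)}$ are irreducible of
dimensions $8$ and $7$. The lowest root of $\g_{(2)}$ is a sum of two roots of degree one in exactly
two ways:
$$\alpha_2+2\alpha_3+2\alpha_4=\alpha_4+(\alpha_2+2\alpha_3+\alpha_4)
=(\alpha_3+\alpha_4)+(\alpha_2+\alpha_3+\alpha_4).$$
So its root vector has rank four. The orbit of this vector under the Levi subgroup spans $\g_{(2)}$.
No nonzero element has smaller rank, because the lowest weight line lies in the closure of every orbit
in $\PP(\g_{(2)}\otimes\C)$. We arrive at the following list.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item The distribution on the full flag manifold of every split semisimple group is realized by an
anchored planar robot.
\item Cartan's rank $8$ distribution in dimension $15$, with split $\mathfrak f_4$ symmetry, is
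realized by an anchored formation of seven flying saucers in $\R^3$. It is not realized by any planar
robot.
\item The contact distribution of a flat parabolic contact geometry of dimension $2n+1$ is realized by
an anchored robot in $\R^d$ if and only if $d\ge n+1$.
\end{enumerate}
\end{corollary}

\section{Outlook}

\subsection{Curved geometries}
If rods are replaced by arbitrary smooth holonomic constraints, then wheels account for all
nonholonomic systems with at most three degrees of freedom, and flying saucers for all those with at
most five, near generic configurations. The argument is a direct use of Pfaff's normal form and may
well be classical.

\begin{proposition}
Near every point of a dense open set, a smooth distribution $\D$ of rank at most $2d-1$ is defined by
equations $\vec n_j\cdot\der\vec r_j=0$, where $(\vec r_j,\vec n_j)$ are smooth maps to
$\R^d\times S^{d-1}$. This fails for a contact distribution of rank $2d$.
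\end{proposition}

\begin{proof}
Let $c$ be the corank of $\D$. On a dense open set, the largest rank $2k$ of the forms
$\der\theta|_\D$, $\theta\in\D^\perp$, is locally constant, and $k\le d-1$. Take a covector $\lambda$
attaining this rank. Near $[\lambda]\in\PP(\D^\perp)$ let $\theta$ be the tautological form, defined up
to scale. The vertical space $\mathcal V$ has dimension $c-1$. It is isotropic for $\der\theta$, and
pairs perfectly with the quotient of $\ker\theta$ by the preimage of $\D$. So $\der\theta$ has constant
rank $2(c-1+k)$ on $\ker\theta$.

By Pfaff's theorem, $\theta$ is a multiple of $\der z-\sum_{j=1}^{c-1+k}p_j\der y_j$, with independent
functions vanishing at $[\lambda]$. After a linear symplectic change of the $p_j,y_j$, and the
corresponding change of $z$, the forms $\der p_1,\dots,\der p_{c-1}$ are independent on $\mathcal V$.
Then $p_1=\dots=p_{c-1}=0$ is a local section of $\PP(\D^\perp)$ through $[\lambda]$. On it only $k$
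terms of the sum survive, so $\theta$ is a multiple of the constraint of a saucer in $\R^d$. The
covectors $\lambda$ in question span the fibre of $\D^\perp$, which proves the first statement. The
second follows from the rank bound in the proof of Theorem~\ref{C}.
\end{proof}

\subsection{Simpler mechanisms}
Our realizations by rods are local, and the linkages supplied by Kempe's theorem have a great many
rods. Theorem~\ref{A} shows that a Euclidean $G_2$ robot cannot be a three-link robot, while
Section~\ref{euclid} shows that three wheels are enough. We do not know the least number of links.
Nor do we know whether the seven saucers with $F_4$ symmetry can be arranged to fly freely.

\end{document}
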